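# Reverse Isoperimetric Inequalities at Clean and Degenerate Lagrangian Intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the entire boundary length of a pseudoholomorphic curve with corners by a constant times its area, for any cleanly intersecting collection of Lagrangian submanifolds and any compatible almost complex structure. The constant does not depend on the domain. This removes both the local model and the excluded neighbourhood from a theorem of Chassé, Hicks and Nho. For real analytic Lagrangians with arbitrary intersections, we prove the inequality for each topological type of domain, and uniformly in the domain when the manifold is Kähler and there are no triple points. An arbitrarily small perturbation of the complex structure can destroy this uniformity.

## I. Introduction

Groman and Solomon [GS14] showed that $J$-holomorphic curves with boundary on a closed Lagrangian submanifold satisfy a *reverse isoperimetric inequality*
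$$\operatorname{Length}(\partial u)\le K\cdot\operatorname{Area}(u).\tag{1}$$
Their constant depends on the topology of the domain. Duval [Duv16] removed this dependence and showed that only the area near the Lagrangian is needed. The inequality controls the holonomy of a local system along $\partial u$ in terms of energy, and so gives convergence of the series that occur in family Floer theory [Abo21].

Floer theory also counts curves with corners, whose boundary lies on several Lagrangians. For these, the estimates in the literature omit part of the boundary. Abouzaid [Abo21] considered transverse intersections. Chassé, Hicks and Nho [CHN23] corrected his argument and extended it to pairwise disjoint *locally standard* intersections. These are modelled on a pair of coordinate planes in $\mathbb C^n$ by charts preserving both $\omega$ and $J$, so the metric must be flat near them. Their theorem bounds the length outside a fixed neighbourhood $B$ of the intersections, with a constant depending on $B$. Casals and Nho [CN25] use another truncated inequality.

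For degenerate intersections, the closest result is due to Solomon and Verbitsky [SV19]. They used Łojasiewicz's inequality to show that a finite energy curve with boundary on real analytic Lagrangians extends continuously to its punctures.

This paper studies (1) for the whole boundary.

### Results and strategy of proof

Let $(X,\omega,J,g)$ be a closed almost Kähler manifold and let $L_1,\dots,L_m$ be closed embedded Lagrangian submanifolds. Write $L=\bigcup L_i$, and let $U_s$ be the $s$-neighbourhood of $L$.

A *curve* is a smooth $J$-holomorphic map $u:S\to X$ of finite area. Here $S$ is a compact connected bordered Riemann surface $\bar S$ with finitely many boundary points removed. Each component of $\partial S$ has a label $i$ and is mapped to $L_i$; labels may repeat. We let $\partial_iS$ be the part labelled $i$, and set
$$\tau(S)=\operatorname{genus}(\bar S)+\#\pi_0(\partial\bar S)+\#(\bar S\setminus S).$$
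Lengths and areas are counted with multiplicity. The collection is *clean* if each $L_I=\bigcap_{i\in I}L_i$ is a submanifold with $TL_I=\bigcap_{i\in I}TL_i$.

**Theorem 1.**

*(a) If the collection is clean, there are $K,s_0>0$ such that, for every curve and every $0<s<s_0$,*
$$s\cdot\operatorname{Length}(\partial u)\le K\cdot\operatorname{Area}(u\cap U_s).$$

*(b) For an arbitrary collection and any open neighbourhood $B$ of $\bigcup_{i\ne j}L_i\cap L_j$, the same holds for $\operatorname{Length}(\partial u\setminus B)$, with constants depending on $B$.*

Each part contains the main theorem of [CHN23]. Some hypothesis is needed in (a). In a flat torus, the line $y=0$ and a smooth curve containing the graph of $e^{-1/x^2}\sin(1/x)$ near $0$ bound bigons of length at least $ck^{-2}$ and area at most $e^{-k^2}$, for all large $k$. Analyticity excludes this.

**Theorem 2.** *Suppose that $\omega$ and the $L_i$ are real analytic near $L$. The intersections are arbitrary, and $J$ need only be smooth. There are $K>0$ and $\theta\in[\frac12,1)$ such that every curve satisfies*
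$$\operatorname{Length}(\partial u)\le K\big(\operatorname{Area}(u)+\tau(S)^\theta\operatorname{Area}(u)^{1-\theta}\big).$$
*Moreover, (1) holds with a constant that depends on the curve only through $\tau(S)$. Both statements also hold, with $\theta=\frac12$, for smooth Lagrangians whose pairwise intersections are clean.*

In view of Duval's theorem, one would like to remove $\tau(S)$. This is possible in the Kähler case when there are no triple points, but not in general.

**Theorem 3.** *Suppose that, near $L$, the structure $J$ is integrable and $\omega$ and the $L_i$ are real analytic in holomorphic coordinates. Suppose that no point lies on three of the $L_i$. For every open neighbourhood $U$ of $L$ there is $K>0$ such that every curve satisfies*
$$\operatorname{Length}(\partial u)\le K\cdot\operatorname{Area}(u\cap U).$$

**Theorem 4.** *Let $\alpha<2$. There are a closed symplectic $10$-manifold, Lagrangian tori $L_1,L_2$, and a smooth path $(J_r)_{r\in[0,1]}$ of compatible almost complex structures with the following properties. The hypotheses of Theorem 3 hold for $J_0$. For each $r>0$ there are $J_r$-holomorphic curves $u_N$ with*
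$$\operatorname{Area}(u_N)\to\infty,\qquad\operatorname{Length}(\partial u_N)\ge\operatorname{Area}(u_N)^\alpha.$$

*Remark I.1.* The construction behind Theorem 1(a) is local in $X$. It applies unchanged to a closed immersed Lagrangian whose local branches form clean collections, for curves whose boundary arcs lift to the immersion. For transverse self-intersections, this is the extension proposed in [GS14, §1.7].

*Remark I.2.* We do not know whether Theorem 3 holds with triple points, or whether a quadratic bound independent of $\tau(S)$ holds in the setting of Theorem 2.

As in [Duv16], the estimates come from integrating the Laplacian of a function that grows linearly away from $L$. We do not require this function to be plurisubharmonic or to vanish on $L$.

- **Section II** builds a semiconvex function with a corner along every $L_i$. It is a maximum over the intersections $L_I$, a device borrowed from the scattering theory of Graf [Gra90] and Yafaev [Yaf93].
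- **Section III** treats degenerate intersections. Theorem 2 combines the action estimate of [SV19] with a decomposition of $S$ into strips. Theorem 3 compares Kähler potentials adapted to the different Lagrangians.
- **Section IV** constructs the curves of Theorem 4.

The proof of the local model used in Section II is postponed to Section V.

## II. The reverse isoperimetric inequality

### II.a. Test functions

We set $d^cv=-dv\circ J$. In a holomorphic coordinate $\sigma+\mathrm it$ on $S$ we write $|du|=|\partial_\sigma u|$, so that $u^*\omega=|du|^2d\sigma\wedge dt$ and $dd^cv=\Delta v\,d\sigma\wedge dt$. Constants $C$ do not depend on the curve.

Since the area is finite, Cauchy–Schwarz gives arbitrarily small half-circles around each puncture whose images are arbitrarily short. Cutting along them exhausts $S$ by compact surfaces $S'$, which we call *truncations*.

**Lemma II.1.** *Let $\phi:X\to\mathbb R$ be Lipschitz, let $v=\phi\circ u$, and let $\chi:S\to[0,1]$ be smooth. Suppose that $dd^cv\ge-\mu$ in the interior of $S$, for a positive measure $\mu$. Suppose also that the inward normal derivative $\partial_nv$ exists along $\partial S$ and that $\chi\,\partial_nv\ge0$. Then*
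$$\int_{\partial S}\chi\,\partial_nv\le\mu(S)+\int_S|d\chi|\,|dv|.$$

*Proof.* Let $\chi'\ge0$ be smooth and supported in a coordinate half-disc $\{t\ge0\}$. Test the hypothesis against $\chi'\min(t/\varepsilon,1)$. As $\varepsilon\to0$, dominated convergence gives $\varepsilon^{-1}\int_{t<\varepsilon}\chi'\partial_tv\to\int_{\partial S}\chi'\partial_nv$. Hence
$$\int_{\partial S}\chi'\,\partial_nv\le\int\chi'\,d\mu-\int\langle d\chi',dv\rangle.$$
This is linear in $\chi'$ and also holds in interior charts, so it holds for all compactly supported $\chi'\ge0$.

Take $\chi'=\beta_k\chi$, where the $\beta_k:S\to[0,1]$ are logarithmic cutoffs at the punctures, with $\beta_k\to1$ and $\|d\beta_k\|_{L^2}\to0$. Since $dv\in L^2$, Fatou's lemma gives the result. ∎

A locally Lipschitz function $\phi$ is *$\kappa$-convex* if $\phi(\gamma(t))+\kappa t^2/2$ is convex for every unit speed geodesic $\gamma$. It is *semiconvex* if this holds locally for some $\kappa$. A maximum of $\kappa$-convex functions is $\kappa$-convex. Semiconvexity is preserved by sums, by multiplication by nonnegative smooth functions, and by precomposition with smooth maps. The distance to a submanifold is semiconvex near it, being the norm of the normal coordinate.

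A $\kappa$-convex function is touched from below at each point by a smooth function whose Hessian there is $-\kappa g$. Curves are conformal, and they are harmonic because they locally minimize energy. Therefore
$$dd^c(\phi\circ u)\ge-2\kappa\,u^*\omega\tag{2}$$
in the barrier sense, and hence in the sense of distributions.

We say that $\phi$ has *slope at least $c$ along $L_i$* at $x$ if its one-sided derivative in every unit direction normal to $T_xL_i$ is at least $c$. Along $\partial_iS$, the vector $\partial_tu=J\partial_\sigma u$ is normal to $L_i$. Thus slope at least $c$ gives $\partial_n(\phi\circ u)\ge c|du|$, and Lemma II.1 with $\chi=1$ yields the following.

**Corollary II.2.** *Let $\phi$ be $\kappa$-convex and supported in an open set $U$. Suppose that its slope along each $L_i$ is nonnegative everywhere, and at least $c$ at the points of a closed set $A$. Then*
$$c\cdot\operatorname{Length}(\partial u\cap A)\le2\kappa\cdot\operatorname{Area}(u\cap U).$$

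### II.b. The local model at a clean intersection

Assume the collection is clean, and fix $p\in L$. We work near $p$, and discard the $L_i$ that miss $p$. Let $d_I$ be the distance to $L_I$ and $\pi_I$ the nearest point projection. By convention $L_\emptyset=X$, so $d_\emptyset=0$ and $\pi_\emptyset=\mathrm{id}$.

For $x\in L_i$ and a unit vector $\nu\perp T_xL_i$ we have
$$d_{I\cup\{i\}}(x)\le C_0\,d_I(x)\qquad\text{for all }I,\tag{3}$$
$$|d\pi_I(\nu)|\le Cd_I(x),\qquad|d(d_I^2)(\nu)|\le Cd_I(x)^2\qquad\text{if }i\in I.\tag{4}$$
Inequality (3) holds because $L_i$ and $L_I$ meet cleanly. The first part of (4) holds because, along $L_I$, the map $d\pi_I$ is the orthogonal projection onto $TL_I\subset TL_i$. For the second, $\nabla d_I^2=-2\exp_x^{-1}(\pi_Ix)$, and a chord joining two points of $L_i$ has normal component quadratic in its length.

**Proposition II.3.** *For each $I$ there is a semiconvex function $\phi_I$ near $p$, with $0\le\phi_I\le C_1d_I$, which has slope at least $1$ along $L_i$ for every $i\in I$.*

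The proof is given in Section V.

### II.c. Interpolating from the local model to zero

**Proposition II.4.** *There are a neighbourhood of $p$ and a constant $C$ such that, for all small $s$, there is a function $\phi^s$ on that neighbourhood with these properties:*

1. *$0\le\phi^s\le Cs$, and $\phi^s$ is supported in $U_{Cs}$;*
2. *$\phi^s$ is $C$-Lipschitz and $(C/s)$-convex;*
3. *$\phi^s$ has slope at least $1-Cs$ along each $L_i$.*

*Proof.* Define constants by
$$a_0=0,\qquad b_k=C_1+\sqrt{a_k},\qquad a_{k+1}=a_k+C_1^2+C_0^2b_k^2,$$
and set
$$\phi^s=\max_IQ_I,\qquad Q_I=\phi_I-\frac{d_I^2}{s}+a_{|I|}s.$$
We have $Q_\emptyset=0$ and $Q_I\le(a_{|I|}+C_1^2/4)s$. Where $Q_I$ attains the maximum it is nonnegative, so $d_I\le b_{|I|}s$ there. This gives the first property and the Lipschitz bound. Each $Q_I$ is $(C/s)$-convex, and hence so is $\phi^s$.

Let $x\in L_i$, and let $I$ attain the maximum at $x$, with $|I|=k$. If $i\notin I$, then (3) gives
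$$Q_{I\cup\{i\}}(x)\ge(a_{k+1}-C_0^2b_k^2)s=(a_k+C_1^2)s>Q_I(x),$$
a contradiction. So $i\in I$. The slope of $\phi^s$ at $x$ is at least that of $Q_I$, which by (4) is at least $1-Cd_I^2/s\ge1-Cs$. ∎

### II.d. Proof of Theorem 1

(a) Cover $L$ by finitely many neighbourhoods from Proposition II.4, with functions $\phi^s_k$. Choose subordinate smooth functions $\chi_k\ge0$, independent of $s$, whose sum is $1$ near $L$. Then $\phi=\sum\chi_k\phi_k^s$ is $(C/s)$-convex and supported in $U_{Cs}$. Since $\phi_k^s=O(s)$, its slope along each $L_i$ is at least $1-Cs\ge\frac12$. Apply Corollary II.2 and rescale $s$.

(b) Fix a smooth function $\psi$ on $[0,\infty)$ with $0\le\psi'\le1$, with $\psi'=1$ near $0$, and with $\psi=0$ on $[\frac12,\infty)$. Put $\psi_s(t)=s\psi(t/s)$. The function $\psi_s(d_i)$ is $(C/s)$-convex, is supported in $U_s$, and has slope $1$ along $L_i$.

Choose smooth $\chi_i:L_i\to[0,1]$ equal to $1$ outside $B$ and to $0$ near the other Lagrangians. For small $s$, the function $\sum_i(\chi_i\circ\pi_i)\,\psi_s(d_i)$ is $(C/s)$-convex and has slope $\chi_i$ along $L_i$. Corollary II.2 applies again. ∎

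## III. Degenerate intersections

### III.a. An estimate for strips

Let $p\in L_i\cap L_j$. Choosing a Lagrangian subspace transverse to both tangent spaces gives a Darboux chart centred at $p$ in which
$$L_i=\{y=0\},\qquad L_j=\{y=\nabla f(x)\},\qquad f(0)=0.$$
Under the hypotheses of Theorem 2, there is $\theta\in[\frac12,1)$ such that
$$|f|^\theta\le C|\nabla f|\quad\text{near }0.\tag{5}$$
For analytic $f$ this is Łojasiewicz's gradient inequality [Łoj65]. For a clean intersection, $f$ is Morse–Bott and we can take $\theta=\frac12$. Finitely many such charts cover the intersections, and we fix one $\theta$ for all of them. By (5), $f$ vanishes on $L_i\cap L_j$.

We recall the local action used in [SV19]. If $\ell_0$ is small, a path $c$ from $L_i$ to $L_j$ of length $\ell<\ell_0$ lies close to some $q\in L_i\cap L_j$. In a chart as above, put
$$a(c)=\int_cy\,dx-f(x(c(1))).$$
Up to sign, this is the symplectic area of a small triangle bounded by $c$ and by arcs in $L_i$ and $L_j$ ending at $q$. The first description does not involve $q$ and the second does not involve the chart, so $a(c)$ is well defined. Since $|y|\le C\ell$ along $c$, (5) gives
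$$|a(c)|^\theta\le C\ell.\tag{6}$$

**Lemma III.1.** *Let $I$ be an open interval, and let $u:I\times[0,1]\to X$ be $J$-holomorphic of finite area $E$, with sides on $L_i$ and $L_j$. If $\ell(\sigma)$ is the length of $u(\sigma,\cdot)$, then*
$$\int_I\ell\le C(E+E^{1-\theta}).$$

*Proof.* Let $e(\sigma)=\int_0^1|du|^2dt$, so that $\ell^2\le e$. The mean value inequality [MS12, Lemma 4.3.1] bounds $|du|^2$ by a multiple of the area on a surrounding disc or half-disc, when that area is small. So there is $\hbar>0$ such that $\ell<\ell_0$ on $[k,k+1]$ whenever $[k-1,k+2]$ lies in $I$ and carries area less than $\hbar$. Call such intervals, for $k\in\mathbb Z$, *light*.

At most $3E/\hbar+4$ other unit intervals meet $I$. By Cauchy–Schwarz they contribute at most $C(E+1)^{1/2}E^{1/2}$.

The light intervals form at most $3E/\hbar+5$ maximal runs. On each run the action $a(\sigma)$ of $u(\sigma,\cdot)$ is defined, and $a'=-e$. Where $a\neq0$, (6) gives
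$$\ell\le e/\ell\le C|a|^{-\theta}|a'|.$$
Almost everywhere on $\{a=0\}$ we have $e=\ell=0$. As $a$ is monotone, a run of area $E'$ contributes at most $CE'^{\,1-\theta}$. By Hölder's inequality, the runs together contribute at most $C(E+1)^\theta E^{1-\theta}$. Both contributions are at most $C(E+E^{1-\theta})$. ∎

### III.b. Proof of Theorem 2

Fix $i$. Let $h$ be the bounded harmonic function on $S$ that equals $0$ on $\partial_iS$ and $1$ on the rest of $\partial S$.

**Lemma III.2.** *If $h$ is not constant, then, up to a null set, $S$ is a disjoint union of at most $C\tau(S)$ conformal strips $I\times[0,1]$, with sides in $\partial S$, on which $h=t$.*

*Proof.* By reflection, $\partial h$ extends to a meromorphic differential on the double of $\bar S$. Its poles are simple, and are the punctures where the boundary value of $h$ jumps. It therefore has at most $4\tau(S)$ zeros, counted with multiplicity. By Hopf's lemma, none lies on $\partial\bar S$.

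In the flat metric defined by $|dh|$, a neighbourhood of a pole in $S$ is a half-infinite strip, which the gradient lines of $h$ cross from side to side. Hence every gradient line ends, in each direction, at a critical point or on the boundary.

Discard the lines that end at a critical point or a puncture, and one further line starting on each circle in $\partial_iS$. This removes at most $C\tau(S)$ lines. The initial points of the remaining lines form at most $C\tau(S)$ open arcs. Each arc sweeps out a strip, with coordinates given by $h$ and its harmonic conjugate. ∎

Apply Lemma II.1 to $\phi=\psi_s(d_i)$, for one fixed small $s$, with $\chi=1-h$. Writing $A=\operatorname{Area}(u)$, we get
$$\operatorname{Length}(u|_{\partial_iS})\le CA+\int_S|dh|\,|du|.$$
On each strip of Lemma III.2 the last integral equals $\int\ell$. By Lemma III.1 and Hölder's inequality, it totals at most $C(A+\tau(S)^\theta A^{1-\theta})$. Summing over $i$ proves the first statement.

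For the second, it suffices to bound $A$ from below for nonconstant curves with a given $\tau(S)$. Suppose $A$ is very small. By the first statement, the boundary of a truncation $S'$ maps to at most $\tau(S)$ short loops. By monotonicity [Sik94], a nonconstant curve passing through the centre of a small ball of radius $\varrho$, with boundary outside the ball, has area at least $c\varrho^2$. So $u(S')$ lies within $C\sqrt A$ of these loops. Being connected, $u(S)$ has small diameter.

By compactness of $X$, it then lies in a small closed ball which meets only those $L_i$ that pass through its centre $p$. On this ball write $\omega=d\lambda$ and $\lambda|_{L_i}=dk_i$, with $k_i(p)=0$. On $L_i\cap L_j$ we have $k_i-k_j=\pm f=0$. Apply Stokes' theorem to $S'$ and let the lengths of the cuts tend to zero. This gives $A=0$, a contradiction. ∎

### III.c. Kähler potentials near the intersection

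We now assume the hypotheses of Theorem 3. The next lemma is classical (compare [GSt91]).

**Lemma III.3.** *Near $L_i$ there is a real analytic function $\rho_i$ with $dd^c\rho_i=2\omega$ and $\rho_i=d_i^2+O(d_i^3)$.*

*Proof.* Take a local analytic $\rho$ with $dd^c\rho=2\omega$. Since $L_i$ is Lagrangian, $d^c\rho|_{L_i}=db$ for an analytic function $b$. Subtract from $\rho$ the real part of the holomorphic extension of $\rho|_{L_i}+\mathrm ib$. The result vanishes along $L_i$ together with its differential, and the equation then determines its Hessian there. Two such functions differ by a pluriharmonic function whose $1$-jet vanishes along $L_i$, so they agree. ∎

Fix $i\ne j$ and let $Z=L_i\cap L_j$. The function $\rho_i-\rho_j$ is pluriharmonic. Near $p\in Z$ it is therefore the imaginary part of a holomorphic function $W$ with $W(p)=0$. Łojasiewicz's inequality, applied to $|W|^2$, gives $\theta\in(0,1)$ with
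$$|W|^\theta\le C|dW|\le C\sqrt{\rho_i+\rho_j}.\tag{7}$$
In particular, $W$ vanishes on $Z$ near $p$. The local functions thus agree, and define $W$ on a neighbourhood $V\subset U$ of $Z$. We shrink $V$ so that (7) holds on it, $|W|\le1$, and $V$ misses the other Lagrangians.

We have $\operatorname{Im}W<0$ on $L_i\setminus Z$ and $\operatorname{Im}W>0$ on $L_j\setminus Z$, a separation of the kind used in Kallin's lemma [Kal65]. Hence *$W$ takes no nonzero real value on $L\cap V$*.

Choose a smooth $\chi:X\to[0,1]$ supported in $V$ and equal to $1$ near $Z$. For real $x\ne0$ put
$$n(x)=\sum_{W(u(z))=x}\chi(u(z)),$$
counting with multiplicity. We ignore the countably many $x$ for which $W\circ u\equiv x$ on some open set.

**Proposition III.4.** $\displaystyle\int_{-1}^1n(x)\,|x|^{-\theta}dx\le C\operatorname{Area}(u\cap U).$

*Proof.* Let $G_x=\log|1-W/x|$. Near $L\cap V$, the argument $H_x\in(-\pi,\pi)$ of $1-W/x$ is well defined and smooth, and $d^cG_x=dH_x$. So near $L$,
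$$\chi\,d^cG_x-G_x\,d^c\chi=d(\chi H_x)-H_x\,d\chi-G_x\,d^c\chi.$$
Apply Green's formula on a truncation whose cuts are short enough to map into this region. The exact term integrates to zero. In the limit,
$$2\pi n(x)\le C\int_{u^{-1}(V)}|G_x\circ u|\,u^*\omega+C\int_{\partial S\cap u^{-1}(\operatorname{supp}d\chi)}(\pi+|G_x\circ u|)\,|du|.$$
By Hölder's inequality, $\int_{-1}^1\big|\log|1-w/x|\big|\,|x|^{-\theta}dx$ is bounded uniformly for $|w|\le1$. Integrating in $x$ therefore gives
$$\int_{-1}^1n(x)|x|^{-\theta}dx\le C\operatorname{Area}(u\cap V)+C\operatorname{Length}(\partial u\cap\operatorname{supp}d\chi).$$
The support of $d\chi$ misses all the intersections, so Theorem 1(b) bounds the last term. ∎

### III.d. Proof of Theorem 3

Let $\phi_i=\psi_s(\sqrt{\rho_i})\le0$, extended by zero. By the Morse–Bott lemma, $\sqrt{\rho_i}$ is the norm of a normal coordinate, so $\phi_i$ is semiconvex. Fix $s$ so small that the supports of the $\phi_i$ lie in $U$, no three of them meet, and any two meet only in the interior of the corresponding set $\{\chi=1\}$. Put
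$$\phi=\min_i\phi_i,\qquad v=\phi\circ u.$$

Away from the walls $\{\rho_i=\rho_j\}\cap\{\chi=1\}$, the function $\phi$ is locally one of the $\phi_i$, and (2) applies. Near a point of a wall outside $Z$, put $Y=\operatorname{Im}W$. Then $\phi_i-\phi_j=kY$ with $k\ge0$ smooth, and
$$\phi=\tfrac12\big(\phi_i+\phi_j-k|Y|\big).$$
On the wall, $k\le1/(2\sqrt{\rho_i})\le C|W|^{-\theta}$ by (7). The absolutely continuous part of $dd^cv$ is again at least $-Cu^*\omega$. Since $\frac12dd^c|\operatorname{Im}w|$ is Lebesgue measure on the real axis, the singular part is
$$-\frac k2\,dd^c|Y\circ u|=-k\int_{-1}^1\Big(\sum_{W(u(z))=x}\delta_z\Big)dx.$$
By Proposition III.4, there is therefore a positive measure $\mu$ of mass at most $C\operatorname{Area}(u\cap U)$ such that $dd^cv\ge-\mu$ away from the preimage of the intersections.

On that preimage, $v$ takes its least possible value $\psi_s(0)$. The inequality $dd^cv\ge-\mu$ survives taking the maximum with a constant, as one sees by adding a local potential of $\mu$. So $\max(v,\psi_s(0)+\varepsilon)$ satisfies it throughout the interior. Letting $\varepsilon\to0$, so does $v$.

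Finally, let $z\in\partial_iS$. If $u(z)$ lies on no other Lagrangian, then $\partial_nv=|du|$. If $u(z)\in L_j$ with $j\ne i$, then $\partial_nv\ge0$. If moreover $z$ is not isolated among such points, then $\partial_\sigma u$ is tangent to both Lagrangians. In that case $\partial_tu$ is normal to both, and again $\partial_nv=|du|$. This equality thus holds outside a countable set, and Lemma II.1 with cutoff $1$ finishes the proof. ∎

## IV. Curves with superlinear boundary length

Our curves have area of order $N$ and cover a disc $N^2$ times. Non-integrability displaces one coordinate by an amount $\delta\sim N^{-7}$ along each of $N^2$ boundary arcs. We choose $L_2$ so that this displacement forces each arc to travel a distance of order $\delta^{1/a}$, where $a$ is a large integer.

### IV.a. The manifold and the Lagrangians

Let $X=(\mathbb{CP}^1)^3\times\mathbb C^2/2\pi\mathbb Z[\mathrm i]^2$, with coordinates $Z_j=e^{\mathrm iz_j}$ and $w=(w_1,w_2)$. Put $y_j=\operatorname{Im}z_j$. Let $\omega$ be the product of the standard form on the torus and an area form on each sphere that equals $\frac{\mathrm i}2dz_j\wedge d\bar z_j$ for $|y_j|\le3$.

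Choose a smooth $\eta$ supported in $(-1,1)$, with $|\eta|<1$ and $\eta(y)=y^3$ near $0$. Choose a smooth $\beta:\mathbb R\to[0,1]$ supported in $(-3,3)$ and equal to $1$ on $[-2,2]$. Set $\mu=r\,\eta(y_1)\eta(y_2)\beta(y_3)$. Let $J_r$ be standard where $\mu=0$, and elsewhere let its $(1,0)$-forms be spanned by
$$dz_1,\quad dz_2,\quad dw_1,\quad dw_2-\mu\,d\bar z_3,\quad dz_3-\mu\,d\bar w_2.$$
In the coordinates $z_\pm=(w_2\pm z_3)/\sqrt2$, the last two forms can be replaced by $dz_\pm\mp\mu\,d\bar z_\pm$. So $J_r$ is a sum of positively oriented complex structures on $\omega$-orthogonal planes, and is compatible with $\omega$.

Fix an integer $a\geq2$ with $2-7/a>\alpha$. Writing $s_j=\sin x_j$, define
$$f(x_1,x_2)=-\varepsilon\,s_2^2\big((s_2-s_1^a)^2+s_1^{2a+2}\big)\le0,$$
$$L_1=(S^1)^3\times\{\operatorname{Im}w=0\},\qquad L_2=(S^1)^3\times\{\operatorname{Im}w=\nabla f(\operatorname{Re}w)\}.$$
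The hypotheses of Theorem 3 hold for $J_0$. We will choose $\varepsilon>0$ so that $\gamma=\sup|\nabla^2f|\le\frac12$ is small, independently of $r$ and $N$. From now on $r>0$ is fixed and $N$ is large.

### IV.b. A linear problem on the disc

On the closed unit disc $D$, put
$$R_1(\zeta)=\frac{(2\zeta-1)(2+\zeta)}{(2\zeta+1)(2-\zeta)},\qquad R_2(\zeta)=R_1(-\mathrm i\zeta),\qquad G_j=-\log|R_j|.$$
The function $R_1$ maps the right half-disc conformally onto the unit disc, and the left half-disc onto its exterior. So $G_1$ is the odd extension of the Green function of the right half-disc with pole $\frac12$. Likewise $G_2$ is the odd extension of the Green function of the upper half-disc with pole $\frac{\mathrm i}2$. Each vanishes at the poles of the other. Set
$$\mu_N=r\,\eta(G_1/N)\,\eta(G_2/N),\qquad b=-2\mathrm i\,(G_1G_2)^3\,\partial_{\bar\zeta}G_2.$$

**Lemma IV.1.** *In $C^1(D)$ we have $N^6\mu_N\to r(G_1G_2)^3$ and $-2\mathrm iN^6\mu_N\partial_{\bar\zeta}G_2\to rb$. Moreover, $\int_Db\ne0$.*

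*Proof.* Outside any neighbourhood of the four poles, the limits are equalities for large $N$. At distance $\varrho$ from a pole, one $G_j$ is smooth and $O(\varrho)$. The other is $O(|\log\varrho|)$, with $k$-th derivatives $O(\varrho^{-k})$. Since $|\eta(y)|\le C|y|^3$ and $|\eta'(y)|\le Cy^2$, all the functions concerned and their first derivatives are $O(\varrho|\log\varrho|^3)$, uniformly in $N$. This proves convergence.

Write $\partial_1=\partial/\partial\operatorname{Re}\zeta$. The function $\operatorname{Im}b=-(G_1G_2)^3\partial_1G_2$ is even under reflection in both axes. In the first quadrant $G_1G_2>0$, and $\partial_1G_2<0$. To see the latter, compare $G_2$ with its reflection in a line $\operatorname{Re}\zeta=c>0$, using the maximum principle and Hopf's lemma. Hence $\int_D\operatorname{Im}b>0$. ∎

The operator $\partial_{\bar\zeta}$, acting on functions that are real on $\partial D$, has a bounded right inverse $T:C^{0,1/2}(D)\to C^{1,1/2}(D)$. By Stokes' theorem and Lemma IV.1, $Tb$ is not constant on $\partial D$. Choose $\zeta_\pm\in\partial D$ with $Tb(\zeta_+)>Tb(\zeta_-)$. By subtracting real constants, normalize $T$ so that its values vanish at $\zeta_-$. Put
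$$F=Tb,\qquad\delta=rF(\zeta_+)N^{-7}.$$
We identify $D\setminus\{\zeta_\pm\}$ conformally with $\mathbb R\times[0,1]$, sending $\zeta_\pm$ to $\sigma=\pm\infty$.

Let $\mathcal H$ be the Hilbert space of maps $h:\mathbb R\to\mathbb R^2$ with norm $\|h\|^2=\int(1+e^{-2\sigma})|h|^2$. Let $R$ be the Fourier multiplier with symbol $-\mathrm i(\coth\lambda-1/\lambda)$. The symbol is bounded and holomorphic on $|\operatorname{Im}\lambda|\le1$, so $R$ is bounded on $\mathcal H$. Its modulus on $\mathbb R$ is at most $\min(1,|\lambda|)$, so
$$\sup|Rp|\le C\|p'\|_{L^2}.\tag{8}$$
For $p,p'\in\mathcal H$, the formula
$$H_p'(z)=\frac1{2\pi}\int\frac{\lambda}{\sinh\lambda}\,e^{\mathrm i\lambda z}\,\hat p(\lambda)\,d\lambda$$
defines, with a suitable constant of integration, a holomorphic map $H_p$ from the strip to $\mathbb C^2$ which is real on $t=0$ and satisfies
$$H_p(\sigma+\mathrm i)=\int_{-\infty}^\sigma p+Rp(\sigma)+\mathrm ip(\sigma).$$
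It is locally of class $W^{3/2,2}\subset W^{1,4}$ up to the boundary, and $\|dH_p\|_{L^2}\le C\|p\|_{W^{1,2}}$.

Given $p$, let $H_{p,2}$ be the second component of $H_p$, and consider the system
$$V=T\Big(\mu_N\overline{\partial_\zeta\xi}-\frac{2\mathrm i}N\mu_N\partial_{\bar\zeta}G_2\Big),\qquad\xi=T\Big(\mu_N\,\overline{\partial_\zeta(V+H_{p,2})}\Big).\tag{9}$$
The function $\mu_N$ vanishes to sixth order on $\partial D$. Cauchy's estimates therefore give
$$\|\mu_N\partial_\zeta H_{p,2}\|_{C^1}\le CN^{-6}\|p\|_{W^{1,2}}.$$
By Lemma IV.1 and a Neumann series, (9) has a unique solution in $C^{1,1/2}(D)$, which is a continuous affine function of $p$. Uniformly for $\|p\|_{W^{1,2}}\le1$,
$$\|V-rN^{-7}F\|_{C^1}=o(\delta),\qquad\|\xi\|_{C^1}=o(1).$$

Let $k(\sigma)=V(\sigma+\mathrm i)\in\mathbb R$. Since $|d\zeta/d\sigma|\le Ce^{-\pi|\sigma|}$, there are $M$ and $\sigma_0$, depending only on $F$, such that for large $N$
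$$k(-\infty)=0,\qquad\|k'\|\le M\delta,\qquad|k-\delta|\le\delta/50\ \text{ on }[\sigma_0,\infty).\tag{10}$$

### IV.c. The boundary condition on $L_2$

Let $q=(\arcsin\delta^{1/a},0)$. Then $f(q)=0=\max f$.

**Proposition IV.2.** *If $\gamma$ is small, there is $p$ with $\|p\|+\|p'\|\le C\delta$ such that $w=q+H_p+(0,V)$ satisfies*
$$w(\sigma+\mathrm i)=x(\sigma)+\mathrm i\nabla f(x(\sigma))$$
*for a path $x$ in $\mathbb R^2$. The first coordinate $x_1$ has total variation at least $c\,\delta^{1/a}$, with $c>0$ independent of $N$.*

*Proof.* Integration from $-\infty$ has norm at most $1$ on $e^\sigma L^2$. So for $h\in\mathcal H$, the contraction principle gives a unique solution of
$$x'=\nabla f(x)+h,\qquad x-q\in e^\sigma L^2.$$
The function $p=\nabla f(x)$ satisfies
$$\|e^{-\sigma}p\|_{L^2}\le2\gamma\|e^{-\sigma}h\|_{L^2}.\tag{11}$$
Also,
$$\int_{-\infty}^\sigma(|p|^2+p\cdot h)=f(x(\sigma))\le0,$$
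so $\|p\|_{L^2}\le\|h\|_{L^2}$. Hence $\|p\|\le\|h\|$ and $\|p'\|\le2\gamma\|h\|$.

Define $\Psi(h)=Rp'+(0,k')$, where $k$ is obtained from $p$ through (9). By (10), if $4\gamma\|R\|\le1$, then $\Psi$ preserves the ball $\|h\|\le2M\delta$.

The map $\Psi$ is weakly continuous on this ball. Indeed, if $h_n\rightharpoonup h$, then Arzelà–Ascoli and uniqueness give $x_n\to x$ locally uniformly. Hence $p_n\rightharpoonup p$ and $p_n'\rightharpoonup p'$, and the remaining operations are continuous and affine. By the Schauder–Tychonoff theorem, $\Psi$ has a fixed point. For this fixed point,
$$x=q+\int_{-\infty}^\sigma p+Rp+(0,k)=\operatorname{Re}w(\sigma+\mathrm i),$$
which proves the first statement.

Put $P(\sigma)=\int_{-\infty}^\sigma p_2$. By (8) and (11), if $\gamma$ is small in terms of $M$ and $\sigma_0$, then $|P(\sigma_0)|$ and $\sup|Rp|$ are at most $\delta/50$. With (10), this gives
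$$|x_2-\delta-P|\le\delta/25\quad\text{on }[\sigma_0,\infty).$$
Let $\varrho=\sin^a(x_1)/\delta$ and $y=x_2/\delta$. Then $\varrho(-\infty)=1$. Suppose that $\varrho$ stays in $[0.9,1.1]$ for all $\sigma$. For $|y|\le2$ we have
$$P'=\partial_2f(x)=-2\varepsilon\delta^3\big(y(y-\varrho)(2y-\varrho)+o(1)\big)\qquad(N\to\infty).$$
Let $\sigma\ge\sigma_0$. If $P=-\delta/4$, then $y\in[0.7,0.8]$ and $P'>0$. If $P=\delta/4$, then $y\in[1.2,1.3]$ and $P'<0$. Therefore $|P|<\delta/4$ on $[\sigma_0,\infty)$.

So $x$ remains in a compact set near the origin on which $s_1s_2\ne0$. On that set $(s_1\partial_{s_1}+as_2\partial_{s_2})f<0$, and hence $|\nabla f|$ is bounded below. This contradicts $p\in L^2$. Thus $\varrho$ leaves $[0.9,1.1]$, which proves the second statement. ∎

### IV.d. Proof of Theorem 4

Let
$$\bar S_N=\{(\zeta,Z_1,Z_2)\in D\times(\mathbb{CP}^1)^2:\ Z_1^N=R_1(\zeta),\ Z_2^N=R_2(\zeta)\}.$$
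The zeros and poles of $R_1$ and $R_2$ are simple and distinct. So $\bar S_N$ is a smooth connected branched cover of $D$ of degree $N^2$. Let $S_N$ be the complement of the preimages of $\zeta_\pm$, and define
$$u_N=\big(Z_1,\ Z_2,\ Z_2e^{\mathrm i\xi(\zeta)},\ w(\zeta)\big).$$

Along $u_N$ we have $y_j=G_j/N$ for $j=1,2$, and $z_3=z_2+\xi$ with $|\xi|\le1$. Hence $\mu\circ u_N=\mu_N$. Since $\overline{\partial_\zeta z_2}=-\frac{2\mathrm i}N\partial_{\bar\zeta}G_2$, the system (9) gives
$$\partial_{\bar\zeta}w_2=\mu_N\overline{\partial_\zeta z_3},\qquad\partial_{\bar\zeta}z_3=\mu_N\overline{\partial_\zeta w_2}.$$
So $u_N$ is $J_r$-holomorphic. It sends the arcs over $t=0$ to $L_1$ and those over $t=1$ to $L_2$. It is locally $W^{1,4}$, and hence smooth by elliptic regularity [MS12, Theorem B.4.1].

Each of $Z_1$ and $Z_2$ takes every value off the equator $N$ times. The third coordinate is homotopic to $Z_2$ through maps with boundary on the equator. The torus factor contributes $O(N^2\delta^2)$ to the symplectic area. Therefore
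$$\operatorname{Area}(u_N)=3N\operatorname{Area}(\mathbb{CP}^1)+o(1).$$
The $w_1$-direction is a flat orthogonal factor of the metric. By Proposition IV.2, each of the $N^2$ arcs on $L_2$ has length at least $c\delta^{1/a}$. So
$$\operatorname{Length}(\partial u_N)\ge c'N^{2-7/a},$$
which exceeds $\operatorname{Area}(u_N)^\alpha$ for large $N$. ∎

## V. Proof of Proposition II.3

We use an approximate form of Pythagoras' theorem: for $I'\subset I$,
$$d_I^2=(d_I\circ\pi_{I'})^2+d_{I'}^2+O(d_I^3).\tag{12}$$
Indeed, the three squares are smooth and vanish along $L_I$ together with their differentials. Their Hessians there satisfy the exact identity, because $TL_I\subset TL_{I'}$.

We argue by induction on $|I|$, starting from $\phi_\emptyset=0$. Put $\Lambda=2C_0^2+2$ and $\varepsilon_k=\Lambda^{k-m}$. For a small $\delta\in(0,1)$, define
$$\Phi=\max_{I'\subsetneq I}T_{I'},\qquad T_{I'}=\sqrt{1+\varepsilon_{|I'|}}\;d_I\circ\pi_{I'}+\delta\,\phi_{I'}.$$
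This function is semiconvex, and $d_I\le T_\emptyset\le\Phi\le Cd_I$. We show that its slope along $L_i$ is at least $\delta/2$ for each $i\in I$. Then $\phi_I=2\Phi/\delta$ is as required.

Let $x\in L_i$. If $x\in L_I$, then $\Phi(x)=0$ and $\Phi\ge d_I\ge d_i$, so the slope is at least $1$.

Otherwise, put $t_{I'}=d_{I'}(x)/d_I(x)\in[0,1]$. By (12) and the bound $\phi_{I'}\le Cd_I$, we can choose $\delta$, and then the neighbourhood of $p$, so that
$$\Big|\frac{T_{I'}(x)^2}{d_I(x)^2}-(1+\varepsilon_{|I'|})(1-t_{I'}^2)\Big|\le\frac{\varepsilon_0}4\qquad\text{for all }I'\subsetneq I.$$
Let $I'$ attain the maximum at $x$, with $|I'|=k$. Comparison with $T_\emptyset$ gives $(1+\varepsilon_k)(1-t_{I'}^2)\ge1$, so $t_{I'}^2\le\varepsilon_k$.

Suppose that $i\notin I'$, and let $I''=I'\cup\{i\}$. By (3), $t_{I''}^2\le C_0^2\varepsilon_k<1$. In particular $I''\ne I$, so $T_{I''}$ occurs in the maximum. As $\varepsilon_{k+1}=\Lambda\varepsilon_k\le1$, we have
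$$(1+\varepsilon_{k+1})(1-t_{I''}^2)\ge1+(\Lambda-2C_0^2)\varepsilon_k=1+2\varepsilon_k.$$
It follows that $T_{I''}(x)>T_{I'}(x)$, a contradiction.

So $i\in I'$. By the inductive hypothesis and (4), the slope of $T_{I'}$ at $x$ is at least $\delta-Cd_{I'}(x)$. This is at least $\delta/2$ once the neighbourhood is small enough. Since $\Phi\ge T_{I'}$ with equality at $x$, the same bound holds for $\Phi$. ∎
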